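\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}

\begin{document}

\title{\bf $\delta M$ Formalism at Arbitrary Shear and Sharp Bounds on the Anisotropic Inflation Power Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We apply the $\delta M$ formalism to an inflaton coupled to a $U(1)$ field through $f^2(\phi)F^2$, for arbitrary potential and coupling, with neither a slow-roll nor a weak shear approximation. The scalar-scalar, tensor-tensor and scalar-tensor correlations are governed by one transfer function, whose equation contains only the expansion history. While this function has no zero, which we guarantee by an explicit criterion, it obeys a focusing inequality. This yields a lower bound on the scalar anisotropy, an upper bound on the sourced tensor power and a fixed sign for the sourced cross-correlation. The bounds on the sourced spectra are sharp for every accumulated shear and every direction. For small accumulated shear, the sourced tensor-to-scalar ratio is at most $[4\epsilon_m/(2-\epsilon_m)]^2$, where $\epsilon_m$ is the largest value of $-\dot H/H^2$ after horizon exit. For anisotropic chaotic inflation we obtain closed forms, which multiply the standard scalar, tensor and cross terms by $9/25$, $9/4$ and $9/10$.}

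\maketitle

\section{Introduction}

An inflaton coupled to a gauge field through $f^2(\phi)F_{\mu\nu}F^{\mu\nu}$ can sustain an electric field and a shear during inflation \cite{WKS}. The scalar and tensor spectra then acquire fractional corrections $g_\zeta\sin^2\theta$ and $g_h\sin^2\theta$, where $\theta$ is the angle between the wave vector and the field. The standard values are
\begin{equation}
g_\zeta=24IN_k^2\,,\qquad g_h=6I\epsilon N_k^2=\frac{\epsilon}{4}\,g_\zeta\,.\label{standard}
\end{equation}
Here $N_k$ is the number of e-folds after horizon exit, $\epsilon$ is the slow-roll parameter, and $I\epsilon/2$ is the fraction of the energy in the electric field. These spectra were studied with in-in and numerical methods in \cite{WKS2,DG,GHP,Bartolo,Chen}, and the scalar one with the $\delta N$ formalism in \cite{Abolhasani}. Talebian-Ashkezari and Ahmadi \cite{TA} derived them, together with the cross-correlation, from the $\delta M$ formalism of \cite{TAA}. Their calculation is of first order in the shear, uses one special coupling, and holds $I$ and $\epsilon$ constant.

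Several works go further. Naruko, Komatsu and Yamaguchi \cite{NKY} noticed that slow-roll drift changes $g_\zeta$ at order one, and estimated the change with constant slow-roll parameters. Tanaka and Urakawa \cite{TU1,TU2,TU3} constructed a generalized $\delta N$ formalism and expressed the sourced tensor modes through background integrals. Saito and Naruko \cite{SN} constructed all long wavelength linear modes from variations of Bianchi I solutions and related the curvature perturbation to the plus mode. It is also known that a spectator scalar can produce a large $g_h$ with a small $g_\zeta$ \cite{FOTY,TU2}. To our knowledge, it has not been determined how large the tensor signal of the single inflaton model can be when $V$ and $f$ are arbitrary.

We answer this question whenever the adiabatic mode does not oscillate outside the horizon. The separate universe construction is taken from the works above. The new ingredients are a master equation free of $V$ and $f$, eq.~\eqref{master}, and the inequalities \eqref{focus} that follow from it. They give the sharp bounds \eqref{bound1}, \eqref{bound2} and \eqref{bound3}, which hold to all orders in the shear and the slow-roll parameters. As in \cite{TA}, we use linear perturbation theory at leading order in spatial gradients, with initial data set at horizon exit.

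Section 2 describes the background. Section 3 solves for the perturbations and proves the focusing inequality. Section 4 gives the correlations, their bounds and the chaotic example, and Section 5 summarizes the results. We set $M_P=1$.

\section{Anisotropic inflation at arbitrary shear: Background level}

\subsection{Geometry and field equations}

The action is
\begin{equation}
\mathcal S=\int \mathrm d^4x\sqrt{-g}\Big[\frac R2-\frac12(\partial\phi)^2-V(\phi)-\frac{f^2(\phi)}4F_{\mu\nu}F^{\mu\nu}\Big].
\end{equation}
For an electric field along the first axis we write
\begin{equation}
\mathrm ds^2=-\mathrm dt^2+e^{2N}\big(e^{-6\sigma}\mathrm dx_1^2+\mathrm dx_2^2+\mathrm dx_3^2\big),\qquad H\equiv\dot N,\quad \Sigma\equiv\dot\sigma .
\end{equation}
Thus $N$ measures the expansion transverse to the field. The mean expansion is $N-\sigma$, and the anisotropy matrix of \cite{TA} is $M_{ij}=\sigma(\delta_{ij}-3n_in_j)$, with $n_i$ the direction of the field. A star denotes the initial time, where we set $N=\sigma=0$. The final time is $N=N_k$.

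Maxwell's equation gives the flux density $E=E_*e^{-2N}$, and the electric energy density is $\rho=E^2/2f^2$. The Einstein equations \cite{WKS} become
\begin{align}
3H^2-6H\Sigma&=\tfrac12\dot\phi^2+V+\rho\,,\label{E1}\\
\dot H+3H\Sigma&=-\tfrac12\dot\phi^2\,,\label{E2}\\
\dot\Sigma+3(H-\Sigma)\Sigma&=\tfrac23\rho\,.\label{E3}
\end{align}
We assume $H>0$ and $\dot\phi\neq0$, so the Klein-Gordon equation follows from these. Let a prime denote $\mathrm d/\mathrm dN$, and define
\begin{equation}
s=\frac\Sigma H,\qquad \epsilon=-\frac{\dot H}{H^2},\qquad \epsilon_\phi=\frac{\dot\phi^2}{2H^2},\qquad \varrho=\frac{2\rho}{3H^2},\qquad v=He^{3N-3\sigma}.
\end{equation}
Then $v'/v=\chi\equiv3-\epsilon-3s$, and eqs.~\eqref{E2} and \eqref{E3} read
\begin{equation}
\epsilon=\epsilon_\phi+3s\,,\qquad s'+\chi s=\varrho\,.\label{bg}
\end{equation}
We take $s_*\ge0$. Since $(vs)'=v\varrho>0$, the shear stays nonnegative. The combination
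\begin{equation}
\omega\equiv s'+4s-6s^2=\varrho+s(1+\epsilon_\phi)>0\label{omega}
\end{equation}
will control the perturbations. Its second form follows from \eqref{bg}.

\subsection{Power-law solutions}

Any history $\epsilon(N),s(N)$ with $\epsilon_\phi>0$ and $\varrho>0$ is realized by some model. Indeed $\epsilon$ gives $H(N)$, $\epsilon_\phi$ gives $\phi(N)$, $\varrho$ gives $f$, and \eqref{E1} gives $V$. Constant values with $0<3s<\epsilon\le1$ lead to exponential $V$ and $f$. These are the anisotropic power-law solutions of \cite{KSW}, which we use to prove sharpness.

\section{Anisotropic inflation at arbitrary shear: Perturbation level}

\subsection{Long wavelength solutions}

Following \cite{SB}, we use slices of uniform $\phi$ with zero shift. The initial slice carries a metric $\gamma^*_{ij}(\mathbf x)$ and an electric flux $p^i(\mathbf x)=\sqrt\gamma\,E^i$. The flux is conserved at leading order in gradients and obeys $\partial_ip^i=0$. Let $n_i$ be its direction, normalized with $\gamma^*_{ij}$. Each point evolves as a solution of Section 2 about its own axis, so
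\begin{equation}
\gamma_{ij}=e^{2N(\phi,\mathbf x)}\Big[\gamma^*_{ij}-\big(1-e^{-6\sigma(\phi,\mathbf x)}\big)n_in_j\Big].\label{metric}
\end{equation}
As usual in $\delta N$ and $\delta M$ calculations, we keep one solution for each of the five degrees of freedom and omit the five that become decaying modes in the isotropic limit. In particular the initial shear follows its source, $\Sigma_*(\mathbf x)\propto\rho_*(\mathbf x)$.

We must check the momentum constraint, $D_jK^j_i-\partial_iK=E^jF_{ij}$. Put $\hat n_i=e^{N-3\sigma}n_i$, so that $E^j=E\hat n^j$ and $K^j_i=H\delta^j_i-3\Sigma\hat n^j\hat n_i$. By \eqref{E3}, the potential $A_i=3\Sigma\hat n_i/E$ satisfies $f^2\dot A_i=E\hat n_i$ in local proper time. Using $D_jE^j=0$, we find
\begin{equation}
E^jF_{ij}=E\,\partial_i(3\Sigma/E)-3D_j(\Sigma\hat n^j\hat n_i).
\end{equation}
The constraint therefore reduces to $2\partial_iH=3\Sigma\,\partial_i\ln E$. With
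\begin{equation}
X\equiv-\tfrac12\,\delta\ln E=X_*+\delta N\,,
\end{equation}
its linear form is
\begin{equation}
C\equiv\delta H+3\Sigma X=0\,.\label{mom}
\end{equation}

\subsection{Master equation}

At fixed $\phi$ neither $V$ nor $f$ is perturbed, so $\delta\rho=-4\rho X$. Let $\alpha$ be the lapse perturbation. Varying $\dot N=H$ and \eqref{E1}--\eqref{E3} gives
\begin{align}
\dot X&=\delta H+H\alpha\,,\label{a}\\
6(H-\Sigma)\delta H-6H\delta\Sigma&=-\dot\phi^2\alpha-4\rho X\,,\label{b}\\
(\delta H)^{\cdot}-\alpha\dot H+3\Sigma\,\delta H+3H\delta\Sigma&=\dot\phi^2\alpha\,,\label{c}\\
(\delta\Sigma)^{\cdot}-\alpha\dot\Sigma+3(H-2\Sigma)\delta\Sigma+3\Sigma\,\delta H&=-\tfrac83\rho X\,.\label{d}
\end{align}
These imply
\begin{equation}
\dot C=\tfrac12\dot\phi^2\alpha-3H\delta\Sigma+3\dot\Sigma X=-3(H-\Sigma)C\,,\label{Cdot}
\end{equation}
where the first equality uses \eqref{a}, \eqref{c} and \eqref{E2}, and the second uses \eqref{b} and \eqref{E3}. Hence \eqref{mom} is preserved. This is a conservation law of the Wronskian type found in \cite{ST,SN}.

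For $C=0$, eq.~\eqref{a} and the middle expression in \eqref{Cdot} give
\begin{equation}
\alpha=X'+3sX\,,\qquad r\equiv\frac{\delta\Sigma}H=\frac{\epsilon_\phi}3X'+(s'-3s^2)X\,.\label{ar}
\end{equation}
Equation \eqref{d} becomes
\begin{equation}
r'+(\chi-3s)r-(s'-\epsilon s)\alpha-9s^2X+4(s'+\chi s)X=0\,.
\end{equation}
Now insert \eqref{ar}. Apart from the term $(\partial_N+\chi)(\epsilon_\phi X')/3$, the coefficient of $X'$ is $s(\epsilon-\epsilon_\phi-3s)=0$. The coefficient of $X$ is
\begin{equation}
(\partial_N+\chi)(s'-3s^2+4s)-6ss'-3\chi s^2=(\partial_N+\chi)\,\omega\,.
\end{equation}
Writing $X=T(N)X_*$, we obtain the master equation
\begin{equation}
\boxed{\;(v\epsilon_\phi T')'+3(v\omega)'\,T=0\;}\label{master}
\end{equation}
The condition $\delta\Sigma_*=-4\Sigma_*X_*$ supplies the initial data
\begin{equation}
T(0)=1\,,\qquad (\epsilon_\phi T'+3\omega T)\big|_{N=0}=-9s_*^2\,.\label{init}
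\end{equation}

The anisotropy follows from $\delta\sigma'=r+s\alpha=\epsilon X'/3+s'X$. Thus
\begin{equation}
\delta N=-(1-T)X_*\,,\qquad 3\,\delta\sigma=-UX_*\,,\qquad U\equiv-\int_0^N(\epsilon T'+3s'T)\,\mathrm dN\,.\label{TU}
\end{equation}

For the power-law solutions, \eqref{master} has constant coefficients. At any shear,
\begin{equation}
T=\frac{(\lambda_+-\tau)e^{-\lambda_-N}-(\lambda_--\tau)e^{-\lambda_+N}}{\lambda_+-\lambda_-}\,,\qquad U=\epsilon(1-T)\,,\label{PL}
\end{equation}
where
\begin{equation}
\lambda_\pm=\frac\chi2\bigg[1\pm\sqrt{1-\frac{12\omega}{\chi\epsilon_\phi}}\bigg],\qquad \tau=\frac{3s(4-3s)}{\epsilon_\phi}\,.
\end{equation}

\subsection{A focusing inequality}

Assume that on $0\le N\le N_k$
\begin{equation}
\text{(i)}\ \ \epsilon\le\epsilon_m\le1\,,\qquad \text{(ii)}\ \ s\ge s_*\,,\qquad \text{(iii)}\ \ T>0\,.\label{hyp}
\end{equation}
The first condition describes inflation, and we return to the other two below. Define $w$ by
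\begin{equation}
-\frac{T'}T=\frac{w+3v\omega}{v\epsilon_\phi}\,.
\end{equation}
The master equation turns into a Riccati equation whose right hand side is a square:
\begin{equation}
w'=\frac{(w+3v\omega)^2}{v\epsilon_\phi}\,,\qquad w(0)=9v_*s_*^2\ge0\,.\label{riccati}
\end{equation}
Therefore $w\ge0$ and $-T'/T\ge3\omega/\epsilon_\phi>0$. Only the sign of $w(0)$ enters this step. From \eqref{bg}, \eqref{omega} and $\epsilon_\phi\le1$ we also have
\begin{equation}
\frac{\epsilon\,\omega}{\epsilon_\phi}=\omega+\frac{3s\omega}{\epsilon_\phi}\ge\omega+3s^2\,\frac{1+\epsilon_\phi}{\epsilon_\phi}\ge\omega+6s^2=s'+4s\,.
\end{equation}
Combining the two estimates,
\begin{equation}
-\epsilon\,T'\ge3(s'+4s)\,T>0\,.\label{local}
\end{equation}

Replacing $\epsilon$ by $\epsilon_m$ and integrating gives $-\epsilon_m\ln T\ge12\sigma+3(s-s_*)$. Inserting \eqref{local} in \eqref{TU} gives $U'\ge12sT\ge0$. Finally, integration by parts shows that
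\begin{equation}
\int_0^Ns'T\,\mathrm dN=(s-s_*)T+\int_0^N(s-s_*)(-T')\,\mathrm dN\ge0\,,
\end{equation}
so $U\le\int\epsilon\,(-T')\,\mathrm dN$. We have proved, for every $V$ and $f$ satisfying \eqref{hyp},
\begin{equation}
\boxed{\;T\le e^{-12\sigma/\epsilon_m}\,,\qquad 0\le U\le\epsilon_m(1-T)\;}\label{focus}
\end{equation}

Both upper bounds are sharp. In \eqref{PL} take $\epsilon=\epsilon_m$ and let $s\to0$ with $\sigma=sN_k$ fixed. Then $\tau\to0$, $\lambda_-\to0$ and $\lambda_-N_k\to12\sigma/\epsilon_m$, so
\begin{equation}
T\to e^{-12\sigma/\epsilon_m}\,,\qquad U=\epsilon_m(1-T)\,.\label{sat}
\end{equation}

Condition (ii) is automatic if $s_*=0$. If it is dropped, the same steps give \eqref{focus} with $\sigma$ replaced by $\sigma-s_*/4$ and with $3s_*$ added to the upper bound on $U$. This amounts to a quarter of an e-fold of the initial shear, which is within the uncertainty of matching at horizon exit.

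Condition (iii) can be checked on the background alone, by adapting Hille's non-oscillation test \cite{Hille}. It holds for $N<N_k$ provided that throughout the interval
\begin{equation}
\kappa\equiv3v\omega\,G\le\frac14\,,\qquad G(N)\equiv\int_N^{N_k}\frac{\mathrm dN}{v\epsilon_\phi}\,.\label{kappa}
\end{equation}
To see this, put $y=wG$. Equation \eqref{riccati} gives
\begin{equation}
v\epsilon_\phi G\,y'=(y+\kappa)^2-y\,,
\end{equation}
and the right hand side is nonpositive at $y=1/4$. Also $y(0)\le\kappa(0)\le1/4$, because $3s^2\le s\le\omega$. Hence $y\le1/4$, $w$ stays finite, and $T$ cannot vanish. The inequalities \eqref{focus} extend to $N_k$ by continuity.

The power-law solutions used in \eqref{sat} satisfy \eqref{kappa} for small $s$. In slow roll $\kappa\simeq4s/\epsilon_\phi$, so \eqref{kappa} allows an electric energy of up to $9/32$ of the inflaton kinetic energy, for any number of e-folds.

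\subsection{Curvature and tensor modes}

Let the initial wave vector point along $(\cos\theta_*,\sin\theta_*,0)$, with transverse unit vectors $\mathbf u_*=(\sin\theta_*,-\cos\theta_*,0)$ and $\mathbf e_3$. The initial data are
\begin{align}
\gamma^*&=(1+2\zeta_0)\mathbf 1+h^0\,,\qquad \delta\mathbf p/p\equiv\mathbf d=d_+\mathbf u_*+d_\times\mathbf e_3\,,\\
h^0&=h^0_+(\mathbf u_*\mathbf u_*-\mathbf e_3\mathbf e_3)+h^0_\times(\mathbf u_*\mathbf e_3+\mathbf e_3\mathbf u_*)\,.
\end{align}
Since $E_*=|p|/\sqrt{\gamma^*}$, we have
\begin{equation}
X_*=\zeta_0-\xi\,,\qquad \xi\equiv\tfrac12d_+\sin\theta_*+\tfrac14h^0_+\sin^2\theta_*\,.
\end{equation}
The direction varies by $\delta n_1=\zeta_0+h^0_{11}/2$ and $\delta n_a=d_a+h^0_{1a}$, with $a=2,3$.

Put $q=e^{-6\sigma}$. In the final orthonormal frame, the variation of \eqref{metric} has components
\begin{align}
\Gamma_{11}&=2(\zeta_0+\delta N)+h^0_{11}-6\,\delta\sigma\,,\nonumber\\
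\Gamma_{ab}&=2(\zeta_0+\delta N)\delta_{ab}+h^0_{ab}\,,\\
\Gamma_{1a}&=q^{-1/2}\big[q\,h^0_{1a}-(1-q)d_a\big]\,.\nonumber
\end{align}
The shear has turned the wave vector to an angle $\theta$ given by
\begin{equation}
\sin\theta=\frac{\sqrt q\,\sin\theta_*}{\Delta}\,,\qquad \cos\theta=\frac{\cos\theta_*}{\Delta}\,,\qquad \Delta^2\equiv\cos^2\theta_*+q\sin^2\theta_*\,.
\end{equation}
Projecting on $\mathbf u=(\sin\theta,-\cos\theta,0)$ gives
\begin{equation}
\Gamma_{uu}=2(\zeta_0+\delta N)+h^0_+-6\,\delta\sigma\sin^2\theta-4(1-q)\,\xi\cos^2\theta\,.
\end{equation}

The components transverse to the wave vector are invariant under spatial coordinate changes. They define
\begin{equation}
\zeta=\tfrac14(\Gamma_{uu}+\Gamma_{33})\,,\qquad h_+=\tfrac12(\Gamma_{uu}-\Gamma_{33})\,,\qquad h_\times=\Gamma_{u3}\,.
\end{equation}
This $\zeta$ includes the contribution of the traceless metric to the intrinsic curvature \cite{TU2,SN}. Using \eqref{TU}, we arrive at
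\begin{align}
\zeta&=\big(T+\tfrac12U\sin^2\theta\big)\zeta_0+Z\,\xi\,,\label{zeta}\\
h_+&=h^0_++U\sin^2\theta\;\zeta_0-Y\xi\,,\label{hp}\\
h_\times&=\Delta\,h^0_\times-\frac{1-q}{\Delta}\,d_\times\sin\theta_*\,,\label{hx}
\end{align}
where
\begin{equation}
Y\equiv U\sin^2\theta+2(1-q)\cos^2\theta\,,\qquad Z\equiv1-T-\tfrac12Y\,.
\end{equation}
These are the $\delta N$ and $\delta M$ formulas at arbitrary shear.

\section{Anisotropic correlations}

Suppose the gauge field is weak at horizon exit, $I_*\equiv2\rho_*/(3\epsilon_*H_*^2)\ll1$. It need not remain weak afterwards. The five initial amplitudes are then uncorrelated at leading order. We denote their dimensionless spectra by $\mathcal P_0$ for $\zeta_0$, $\mathcal P_t$ for each $h^0_\lambda$, and $\mathcal P_d$ for each $d_\lambda$. If slow roll and $f\propto e^{-2N}$ hold approximately at exit, then \cite{Bartolo,TA}
\begin{equation}
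\mathcal P_0=\frac{H_*^2}{8\pi^2\epsilon_*}\,,\qquad \mathcal P_t=4\epsilon_*\mathcal P_0\,,\qquad \mathcal P_d=\frac6{I_*}\mathcal P_0\,.\label{free}
\end{equation}
The sharp bounds below do not depend on these values. A superscript $A$ marks the part of a spectrum sourced by the gauge field, namely the term proportional to $\mathcal P_d$.

To apply \eqref{focus}, we assume \eqref{hyp} and define
\begin{equation}
\mu\equiv\frac{1-e^{-6\sigma}}{1-e^{-12\sigma/\epsilon_m}}\,,\qquad \nu\equiv\frac{\epsilon_m}2\sin^2\theta+\mu\cos^2\theta\,.
\end{equation}
They satisfy $\epsilon_m/2\le\nu\le\mu<1$, and both tend to $\epsilon_m/2$ as $\sigma/\epsilon_m\to0$. From \eqref{focus},
\begin{equation}
1-q\le\mu(1-T)\,,\qquad 0\le Y\le2\nu(1-T)\,,\qquad Z\ge(1-\nu)(1-T)>0\,.\label{YZ}
\end{equation}
In the limit \eqref{sat}, the three bounds involving $1-T$ become equalities together.

\subsection{Scalar-Scalar Correlation}

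Equation \eqref{zeta} gives
\begin{equation}
\mathcal P_\zeta=\big(T+\tfrac12U\sin^2\theta\big)^2\mathcal P_0+\frac{Z^2}4\sin^2\theta_*\Big(\mathcal P_d+\frac14\mathcal P_t\sin^2\theta_*\Big).
\end{equation}
By \eqref{YZ} and \eqref{focus}, its sourced part obeys the sharp bound
\begin{equation}
\mathcal P^A_\zeta\ge\frac14(1-\nu)^2\big(1-e^{-12\sigma/\epsilon_m}\big)^2\,\mathcal P_d\sin^2\theta_*\,.\label{bound1}
\end{equation}
Thus no choice of coupling within \eqref{hyp} can generate shear and cancel the scalar anisotropy.

For modes that leave the horizon together, define $g_\zeta=\mathcal P_\zeta(\pi/2)/\mathcal P_\zeta(0)-1$. Since $\mathcal P_\zeta(0)=T^2\mathcal P_0$ and $U\ge0$,
\begin{equation}
g_\zeta\ge\Big(1-\frac{\epsilon_m}2\Big)^2\frac{\mathcal P_d}{4\mathcal P_0}\big(e^{12\sigma/\epsilon_m}-1\big)^2.
\end{equation}
With \eqref{free}, this limits the total anisotropic expansion after horizon exit:
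\begin{equation}
\sigma\le\frac{\epsilon_m}{12}\ln\Big(1+\sqrt{\tfrac83I_*g_\zeta}\Big).\label{sigma}
\end{equation}
The CMB restricts $g_\zeta$ to a few percent \cite{KK}. For these models $\sigma\ll\epsilon_m$ is therefore a consequence of the data, including the e-folds long after the CMB scales have left the horizon.

\subsection{Tensor-Tensor Correlations}

From \eqref{hp} and \eqref{hx}, the two polarizations are uncorrelated and
\begin{align}
\mathcal P_+&=\big(1-\tfrac14Y\sin^2\theta_*\big)^2\mathcal P_t+U^2\mathcal P_0\sin^4\theta+\frac{Y^2}4\mathcal P_d\sin^2\theta_*\,,\\
\mathcal P_\times&=\Delta^2\mathcal P_t+\frac{(1-q)^2}{\Delta^2}\mathcal P_d\sin^2\theta_*\,.
\end{align}
The ratios of their sourced parts to $\mathcal P^A_\zeta$ are $Y^2/Z^2$ and $4(1-q)^2/(\Delta Z)^2$. When \eqref{YZ} is applied, the unknown factor $1-T$ cancels and leaves our main result,
\begin{equation}
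\boxed{\;\mathcal P^A_+\le\Big(\frac{2\nu}{1-\nu}\Big)^2\mathcal P^A_\zeta\,,\qquad \mathcal P^A_\times\le\frac1{\Delta^2}\Big(\frac{2\mu}{1-\nu}\Big)^2\mathcal P^A_\zeta\;}\label{bound2}
\end{equation}
By \eqref{sat}, neither coefficient can be lowered for any $\epsilon_m$, $\sigma$ or $\theta$.

The total tensor spectrum is $\mathcal P_h=2(\mathcal P_++\mathcal P_\times)$. In the regime selected by \eqref{sigma},
\begin{equation}
\frac{\mathcal P^A_h}{\mathcal P^A_\zeta}\le\Big(\frac{4\epsilon_m}{2-\epsilon_m}\Big)^2\Big[1+O\Big(\frac\sigma{\epsilon_m}\Big)\Big].\label{small}
\end{equation}
For constant $\epsilon\ll1$ the right hand side is $4\epsilon^2$. This is equivalent to $g_h=\epsilon g_\zeta/4$, so the standard relation \eqref{standard} is the case of equality.

In general the ceiling is set by $\epsilon_m$, whatever the value of $\epsilon_*$. To first order in $s$ we have $w=0$, and without any slow-roll approximation
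\begin{equation}
1-T=3\int_0^{N_k}\frac{s'+4s}{\epsilon}\,\mathrm dN\,,\qquad U=Y=12\sigma\,.\label{first}
\end{equation}
Hence \eqref{small} is approached whenever this integral and $\sigma$ are both dominated by a long stage with $\epsilon\simeq\epsilon_m$.

\subsection{Scalar-Tensor Cross-Correlations}

There is no correlation between $\zeta$ and $h_\times$. For the plus mode,
\begin{align}
\mathcal P_{\zeta+}={}&U\sin^2\theta\,\big(T+\tfrac12U\sin^2\theta\big)\mathcal P_0\nonumber\\
&+\frac Z4\sin^2\theta_*\Big[\big(1-\tfrac14Y\sin^2\theta_*\big)\mathcal P_t-Y\mathcal P_d\Big].
\end{align}
Its sourced part is $-(Y/Z)\mathcal P^A_\zeta$, so
\begin{equation}
-\frac{2\nu}{1-\nu}\,\mathcal P^A_\zeta\le\mathcal P^A_{\zeta+}\le0\,,\label{bound3}
\end{equation}
and the lower bound is sharp. The negative sign found in \cite{WKS2,Chen,TA} thus holds for every model satisfying \eqref{hyp}. Rotating the polarization basis by an angle $\varphi$ multiplies $\mathcal P_{\zeta+}$ by $\cos2\varphi$, which accounts for the azimuthal factor in \cite{TA}.

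\subsection{Anisotropic chaotic inflation}

If $\epsilon\ll1$ and $s=I\epsilon/3$ are held constant, \eqref{first} gives $1-T=4IN_k$ and $Y=4I\epsilon N_k$. With \eqref{free} we recover \eqref{standard} and $\mathcal P^A_{\zeta+}=-24I\epsilon N_k^2\mathcal P_0\sin^2\theta$. The sourced spectra agree with those of \cite{TA}, whose tensor amplitudes are ours divided by $\sqrt2$.

In the actual model, $V=m^2\phi^2/2$ and $f=e^{c\phi^2/2}$, neither quantity is constant. We work to first order in $I_*$ and at large $N_k$, with $z\equiv4(c-1)N_k$ fixed. The isotropic background obeys $3H^2-2H_{,\phi}^2=V$, so
\begin{equation}
H^2=m^2\Big(\frac{\phi^2}6+\frac19+O(\phi^{-2})\Big).
\end{equation}
With $n=\phi^2/4$ this gives
\begin{equation}
\mathrm dN=-\frac{H\,\mathrm d\phi}{2H_{,\phi}}=-\Big(1+\frac1{6n}+O(n^{-2})\Big)\mathrm dn\,,\qquad \epsilon\simeq\frac1{2n}\,.
\end{equation}
The term $1/6n$ must be kept, because $\rho$ depends exponentially on $N$:
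\begin{equation}
\rho\propto f^{-2}e^{-4N}\propto n^{2/3}\,e^{-4(c-1)n}\,.
\end{equation}
Let $x=n/n_*$, where $n_*\simeq N_k$. Then
\begin{equation}
s\simeq\frac\varrho3\simeq\frac{I_*\epsilon_*}3\,x^{-1/3}e^{z(1-x)}\,,
\end{equation}
and \eqref{first} becomes
\begin{equation}
1-T\simeq4I_*N_kF_{5/3}\,,\qquad Y\simeq4I_*\epsilon_*N_kF_{2/3}\,,\qquad F_j(z)\equiv\int_0^1x^{j-1}e^{z(1-x)}\mathrm dx\,.
\end{equation}
Slow roll fails only for $x=O(1/N_k)$, and both integrals converge at $x=0$. The relative errors are $O(N_k^{-1}\ln N_k)$ in $1-T$ and $O(N_k^{-2/3})$ in $Y$. To this accuracy,
\begin{align}
g_\zeta&=24I_*N_k^2F_{5/3}^2\,,\qquad g_h=6I_*\epsilon_*N_k^2F_{2/3}^2\,,\\
\mathcal P^A_{\zeta+}&=-24I_*\epsilon_*N_k^2F_{5/3}F_{2/3}\,\mathcal P_0\sin^2\theta\,.
\end{align}

The regime considered in \cite{TA} has $z\ll1$, where $F_j=1/j$. The three correlations are then
\begin{equation}
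g_\zeta=\frac{216}{25}I_*N_k^2\,,\qquad g_h=\frac{27}2I_*\epsilon_*N_k^2\,,\qquad \mathcal P^A_{\zeta+}=-\frac{108}5I_*\epsilon_*N_k^2\,\mathcal P_0\sin^2\theta\,.
\end{equation}
The consistency relation becomes $g_h=\frac{25}{16}\epsilon_*g_\zeta$, larger than \eqref{standard} by a factor $25/4$. The drift pointed out in \cite{NKY} is here followed to the end of inflation and included in all three spectra.

\section{Summary and conclusion}

For one canonical inflaton and one gauge field, the long wavelength transfer of curvature and tensor perturbations reduces to the single equation \eqref{master}, at any shear and without slow roll. Its Riccati form shows that shear necessarily converts electric fluctuations into curvature perturbations. This gives the sharp bounds \eqref{bound1}, \eqref{bound2} and \eqref{bound3}, which depend on the model only through the accumulated shear and the largest value of $\epsilon$. The standard spectra saturate these bounds when $\epsilon$ is small and constant. In chaotic inflation $\epsilon$ and $\rho$ drift, and all three standard coefficients change.

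The bounds require \eqref{hyp}. If $T$ changes sign, the transfer formulas \eqref{zeta}--\eqref{hx} remain valid, but we claim no bound. The spectra also assume a weak gauge field at horizon exit, and they are evaluated during or at the end of inflation. Within this scope, a sourced tensor spectrum above \eqref{bound2} cannot be obtained by any choice of $V$ and $f$. It needs a further ingredient, such as the spectator scalar of \cite{FOTY}.

\end{document}
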